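\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rob}{\rightsquigarrow}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\TII}{\mathcal{T}_{\rm II}}

\title{On Approximate Markov Random Fields and Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X_i, i\in V$ be discrete random variables and $G=(V,E)$ an undirected graph. The variables form a Markov random field (MRF) on $G$ when the conditional mutual information across every separation of $G$ is zero. We ask whether they are close to an MRF in total variation when these quantities are merely small, with a bound that does not depend on the alphabets. We prove that this is so if and only if $G$ is chordal. If the MRF may use another graph, the least clique size that suffices is exactly the treewidth of $G$ plus one. Below this size, there are strictly positive distributions whose conditional mutual informations are arbitrarily small and which are nearly singular to every MRF, including those with zero probability masses. We obtain the corresponding characterizations for subfields. On the square lattice, the failure occurs for binary variables and persists when the MRF is allowed a range polynomial in the size of the lattice. The proofs combine brambles with a comparison inequality that takes the place of the Hammersley--Clifford theorem when positivity is not available.
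\end{abstract}

\section{Introduction}

A Markov random field (MRF) is specified by the conditional independencies that can be read off an undirected graph. Each of them says that a conditional mutual information is zero, so MRFs can be studied with Shannon's information measures. In \cite{YLY}, they were characterized by the vanishing of the $I$-Measure on certain atoms. In \cite{YACCM}, this characterization was used to find the smallest graph that always represents a given subfield.

In applications, conditional independence is seldom exact, and data can only show that a conditional mutual information is small. To use the theory, one needs to know that such a distribution is near an MRF. For a Markov chain this is well known. In this paper, we determine the graphs for which it is true, and how large the cliques must be made when it is not.

All alphabets are finite and all logarithms are natural. Graphs are finite and simple, and $G=(V,E)$ has $n\ge1$ vertices. We write $X_U=(X_i,i\in U)$, and $p_U$ for the corresponding marginal of a distribution $p$. The graph obtained by deleting the vertices in $U$ is $G\backslash U$. The informational divergence is $D(p\|q)$, and
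\[
d(p,q)=\frac12\sum_x|p(x)-q(x)|,\qquad F(p,q)=\sum_x\sqrt{p(x)q(x)} .
\]
Since $\min(p,q)\le\sqrt{pq}$, we have
\begin{equation}\label{dF}
d(p,q)\ge 1-F(p,q).
\end{equation}

A \emph{separation} of $G$ is a partition $(V_1,U,V_2)$ of $V$, with empty parts allowed, such that no edge joins $V_1$ to $V_2$.

\begin{defn}[Markov Deficiency]
For a joint distribution $p$ of $X_i,i\in V$, let
\[
\Delta_G(p)=\max I(X_{V_1};X_{V_2}\,|\,X_U),
\]
the maximum being over all separations of $G$. If $\Delta_G(p)=0$, then $p$ is an \emph{MRF represented by $G$}.
\end{defn}

This is the global Markov property. It implies the \emph{pairwise Markov property}: for distinct nonadjacent $u$ and $v$, the variables $X_u$ and $X_v$ are independent given all the others. Neither property requires $p$ to be strictly positive.

The following example shows that a small deficiency need not bring a distribution near an MRF.

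\begin{eg}\label{lines}
Let $G$ be the cycle $1,2,3,4$ and let $k$ be a prime power. Let $Z$ be uniform on the $L=k^2(k^2+k+1)$ affine lines of $\mathbb{F}_k^3$. Given $Z$, let $X_1$ and $X_3$ be independent uniform points of $Z$, and let $X_2=X_4=Z$. Then $I(X_1;X_3|X_2,X_4)=0$. Two distinct points determine the line, so
\[
\Delta_G(p)=I(X_2;X_4|X_1,X_3)=\frac{\log(k^2+k+1)}{k}.
\]
Let $q$ be any MRF represented by $G$. For each line $z$, there are vectors $u_z,v_z$, indexed by the points of $z$, with $\sqrt{q(x,z,x',z)}=u_z(x)v_z(x')$. If $J$ is the $k\times k$ all-ones matrix, then $\frac2kJ-I$ is orthogonal, whence $\frac2k\langle u_z,Jv_z\rangle\le\|u_z\|\|v_z\|+\langle u_z,v_z\rangle$. Therefore
\[
F(p,q)=\sum_z\frac{\langle u_z,Jv_z\rangle}{k\sqrt L}
\le\frac1{2\sqrt L}\left(\sum_z\sqrt{q_2(z)}+\sum_x\sum_z\sqrt{q(x,z,x,z)}\right).
\]
Under $q$, the variables $X_2$ and $X_4$ are independent given $X_1=X_3=x$. By the Cauchy--Schwarz inequality, $\sum_z\sqrt{q(x,z,x,z)}\le\sqrt{q_1(x)}$, and the bracket is at most $\sqrt L+k^{3/2}$. Thus $d(p,q)\ge\frac12(1-k^{-1/2})$ for every such $q$, although $\Delta_G(p)\to0$ as $k\to\infty$.
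\end{eg}

One may hope to remove the difficulty by giving the exact field a few more edges, for instance between all vertices that are close in $G$. The next definition allows for this, and also for passing to a subfield.

\begin{defn}[Robust Representation]\label{robust}
Let $G'=(V',E')$, where $\emptyset\ne V'\subset V$. We write $G\rob G'$ if for every $\epsilon>0$ there is an $\eta>0$ such that, for all finite alphabets and all $p$ with $\Delta_G(p)\le\eta$, some MRF $q$ represented by $G'$ satisfies $d(p_{V'},q)\le\epsilon$.
\end{defn}

Uniformity in the alphabets is the substance of the definition. For a fixed graph and fixed alphabets, compactness alone shows that a small deficiency implies a small distance.

If $p$ is required to be an exact MRF, the question is settled in \cite{YACCM}: the smallest admissible $G'$ is an explicit graph $G^*(V')$, with $G^*(V)=G$. For chordal $G$, the relation $G\rob G$ follows from the classical theory of decomposable models \cite{Lauritzen,Lee}. Approximate conditional independence has otherwise been studied mainly through inequalities between information measures \cite{KR,KenigSuciu,Csirmaz}, rather than through the distance to an exact model. The use of points on a random line in Example~\ref{lines} is borrowed from \cite{KR}, where such distributions show that certain conditional information inequalities have no unconditional form. For quantum states, even an approximate Markov chain can be far from all exact ones \cite{ILW,CSW}. We show that the same phenomenon occurs classically on every graph that is not chordal.

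This paper has three main results.
\begin{enumerate}
\item
$G\rob G$ if and only if $G$ is chordal. In general, the least clique number of a graph $G'$ on $V$ with $G\rob G'$ is $\tw(G)+1$, where $\tw$ denotes treewidth. In both statements, the counterexamples are strictly positive, have deficiency at most $\epsilon$, and lie at distance at least $1-\epsilon$ from all the competing fields (Theorem~\ref{main}).
\item
A subfield has a smallest robust representation if and only if $G^*(V')$ is chordal. The least clique number of a robust representation is $\tw(G^*(V'))+1$ (Theorem~\ref{subfield}).
\item
The range that an exact field needs in order to approximate every approximate MRF on a connected graph is its tree-length, up to a constant factor. On the square lattice, a range polynomial in the size of the lattice is needed even for binary variables (Theorems~\ref{range} and~\ref{lattice}).
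\end{enumerate}
Section~\ref{prelim} collects the preliminaries and treats chordal graphs. Section~\ref{compare} proves the comparison inequality on which the lower bounds rest. Sections~\ref{brambles}, \ref{subfields} and~\ref{ranges} establish the three results in turn, and Section~\ref{conclusion} concludes the paper.

\section{Preliminaries}\label{prelim}

\subsection{$I$-Measure}

Let $\tilde X_i$ be the set variable associated with $X_i$. An atom is a set
\[
A=\bigcap_{i\notin U_A}\tilde X_i-\bigcup_{i\in U_A}\tilde X_i,\qquad U_A\subsetneq V .
\]
The $I$-Measure $\mu^*$ is the unique signed measure on the atoms that agrees with all Shannon's information measures \cite{Yeung91}. In particular, for disjoint $W_1,W_2,U$,
\begin{equation}\label{atoms}
I(X_{W_1};X_{W_2}|X_U)=\sum\mu^*(A),
\end{equation}
where the sum is over the atoms such that $V-U_A$ meets both $W_1$ and $W_2$ and misses $U$. Let $s_G(U)$ be the number of components of $G\backslash U$. The set $\TII(G)$ of Type~II atoms consists of those with $s_G(U_A)>1$. By \cite{YLY}, $p$ is an MRF represented by $G$ exactly when $\mu^*$ vanishes on $\TII(G)$. The deficiency measures how nearly this holds.

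\begin{prop}\label{equiv}
If $\TII(G)\ne\emptyset$, then $2^{-n}\Delta_G(p)\le\max_{A\in\TII(G)}|\mu^*(A)|\le2^n\Delta_G(p)$.
\end{prop}

\begin{proof}
For a separation, all the atoms in (\ref{atoms}) are of Type~II, which gives the first inequality. For a Type~II atom $A$, take a separation $(V_1,U_A,V_2)$ with $V_1$ and $V_2$ nonempty. By inclusion-exclusion,
\[
\mu^*(A)=\sum_{\emptyset\ne W_1\subset V_1}\ \sum_{\emptyset\ne W_2\subset V_2}(-1)^{|W_1|+|W_2|}I(X_{W_1};X_{W_2}|X_{U_A}),
\]
and each term is at most $\Delta_G(p)$ in absolute value.
\end{proof}

\subsection{Chordal Graphs and Brambles}

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently, its vertices can be ordered so that the earlier neighbors of each vertex form a clique \cite{FG}. The \emph{clique number} of a graph is the largest size of a clique. The \emph{treewidth} $\tw(G)$ is one less than the least clique number of a chordal graph on $V$ that contains $G$.

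\begin{defn}
A \emph{bramble} of $G$ is a family $\calB=\{B_1,\dots,B_m\}$ of nonempty vertex sets, each inducing a connected subgraph, such that any two of them intersect or are joined by an edge. A set of vertices \emph{covers} $\calB$ if it meets every $B_i$.
\end{defn}

We will use one direction of the duality theorem of Seymour and Thomas.

\begin{thm}[\cite{ST}]\label{duality}
Every graph $G$ has a bramble that is not covered by any set of at most $\tw(G)$ vertices.
\end{thm}

\subsection{Distance to a Chordal Field}

The minimization in the next theorem is classical \cite{Lauritzen,Lee}. We include the proof, and express the answer through the Type~II atoms.

\begin{thm}\label{chordal}
Let $H$ be a chordal graph on $V$ containing $G$. Then, with $q$ ranging over the MRFs represented by $H$,
\[
\min_qD(p\|q)=\sum_{A\in\TII(H)}\bigl(s_H(U_A)-1\bigr)\mu^*(A)\le(n-1)\Delta_G(p).
\]
In particular, $G\rob H$.
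\end{thm}

\begin{proof}
Number the vertices so that the set $\pi_i$ of earlier neighbors of $i$ in $H$ is a clique, and let $R_i=\{1,\dots,i-1\}-\pi_i$. We first note:
\begin{quote}
$(*)$ If a path of $H$ inside a set $T$ joins $i$ to an earlier vertex, then $T$ meets $\pi_i$.
\end{quote}
Indeed, on a shortest such path the latest vertex cannot be an interior one, because its two neighbors on the path would be adjacent. So the latest vertex is $i$, and the next one lies in $\pi_i$.

Taking $T=V-\pi_i$ shows that $\pi_i$ separates $i$ from $R_i$ in $H$, and hence in $G$. Thus every MRF represented by $H$ has the form $\prod_iq(x_i|x_{\pi_i})$. Conversely, such a product factorizes over cliques of $H$, so it is an MRF. The divergence is minimized by $q(x_i|x_{\pi_i})=p(x_i|x_{\pi_i})$, and the minimum is
\[
\sum_{i=2}^nI(X_i;X_{R_i}|X_{\pi_i})\le(n-1)\Delta_G(p).
\]
By (\ref{atoms}) and $(*)$, an atom $A$ contributes to the $i$th term exactly when $i$ is the first vertex of a component of $H\backslash U_A$ but not the first vertex of $V-U_A$. This happens for $s_H(U_A)-1$ values of $i$. The last assertion follows from Pinsker's inequality.
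\end{proof}

\section{A Comparison Inequality}\label{compare}

By the Hammersley--Clifford theorem, a strictly positive MRF $q$ is a product of functions of cliques \cite{Lauritzen}. Consequently, $\log q$ has the same mean under any two distributions with the same clique marginals. An MRF with zero masses need not factorize \cite{Moussouris}, and a lower bound on total variation must deal with all such fields. In this section, we prove a substitute for the equality of means that requires no positivity of $q$.

Let $\calY=\prod_{s\in S}\calY_s$ be a finite product of finite sets. A point of $\calY^N$ is written $({\bf y}_s,s\in S)$, where ${\bf y}_s\in\calY_s^N$. For a distribution $\nu$ on $\calY$, a function $\psi\ge0$ on $\calY^N$, and $r>0$, let
\[
\|\psi\|_{r,\nu}=\bigl(\E_{\nu^N}\psi^r\bigr)^{1/r},
\]
where $\nu^N$ is the $N$-fold product. This quantity is nondecreasing in $r$.

\begin{defn}
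Let $e=\{s,s'\}$ be a pair of distinct elements of $S$. A function $\psi\ge0$ on $\calY^N$ \emph{splits at $e$} if $\psi=ab$, where $a\ge0$ does not depend on ${\bf y}_{s'}$ and $b\ge0$ does not depend on ${\bf y}_s$.
\end{defn}

A distribution splits at $e$ exactly when the two coordinates are independent given the rest. Splitting is preserved by products, by positive powers, and by reciprocals of strictly positive functions.

We start with a two-sided hypercontractive estimate, proved in Appendix~\ref{appA}. For $0<\theta\le\frac18$, put
\[
\alpha=\frac1{1-4\theta},\qquad\beta=\frac1{1+4\theta}.
\]

\begin{lemma}\label{hyper}
Let $(Y_j,Y_j')$, $1\le j\le N$, be independent pairs, not necessarily identically distributed. Suppose the joint distribution of each pair lies pointwise between $1-\theta$ and $1+\theta$ times the product of its marginals. Then for all nonnegative $a=a(Y_1,\dots,Y_N)$ and $b=b(Y_1',\dots,Y_N')$,
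\[
\|a\|_\beta\|b\|_\beta\le\E[ab]\le\|a\|_\alpha\|b\|_\alpha,
\]
where $\|a\|_r=(\E a^r)^{1/r}$.
\end{lemma}

For a strictly positive distribution $\nu$ on $\calY$ and $e=\{s,s'\}$, let
\[
\nu^e=\frac{\nu_{S-s}\,\nu_{S-s'}}{\nu_{S-e}} .
\]
This is the distribution that splits at $e$ and has the same marginals as $\nu$ on $S-s$ and on $S-s'$.

\begin{lemma}\label{step}
Suppose $|\nu/\nu^e-1|\le\theta$ everywhere. If $\psi$ splits at $e$, then for all $r>0$,
\[
\|\psi\|_{\beta r,\nu^e}\le\|\psi\|_{r,\nu}\le\|\psi\|_{\alpha r,\nu^e}.
\]
\end{lemma}

\begin{proof}
Condition on ${\bf z}={\bf y}_{S-e}$, which has the same distribution under $\nu^N$ and $(\nu^e)^N$. Under $\nu^N$, the $N$ remaining pairs are conditionally independent and satisfy the hypothesis of Lemma~\ref{hyper}. Under $(\nu^e)^N$, their conditional distribution is the product of the same marginals. For fixed ${\bf z}$, the function $\psi^r$ is a function of ${\bf y}_s$ times a function of ${\bf y}_{s'}$. Hence
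\[
\bigl(\E_{(\nu^e)^N}[\psi^{\beta r}|{\bf z}]\bigr)^{1/\beta}
\le\E_{\nu^N}[\psi^r|{\bf z}]
\le\bigl(\E_{(\nu^e)^N}[\psi^{\alpha r}|{\bf z}]\bigr)^{1/\alpha}.
\]
Now average over ${\bf z}$ and apply Jensen's inequality, noting that $x^{1/\beta}$ is convex and $x^{1/\alpha}$ is concave.
\end{proof}

Lemma~\ref{step} lets us pass between two distributions that have the same $\nu^e$. The price is a small change in the exponent, and it does not depend on $N$. Several such steps give the main result of this section.

\begin{thm}\label{comparison}
Let $p_0$ be a strictly positive distribution on $\calY$ that splits at the pairs $e_1,\dots,e_M$, which need not be distinct. Let $g_1,\dots,g_M$ be real functions on $\calY$ such that
\[
|g_k|\le\frac1{60M^2},\qquad \E_{p_0}[g_k\,|\,Y_{S-s}]=0\quad\mbox{for both }s\in e_k .
\]
Let $\nu=p_0\,(1+g_1+\dots+g_M)$. Then for every $N$ and every $\psi\ge0$ on $\calY^N$ that splits at $e_1,\dots,e_M$,
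\[
\|\psi\|_{1,\nu}\le\|\psi\|_{2,p_0}.
\]
\end{thm}

\begin{proof}
Let $\nu_k=p_0\,(1+g_1+\dots+g_k)$ for $0\le k\le M$, and let $\xi=1/(60M)$. Each $g_k$ has mean zero, so each $\nu_k$ is a strictly positive distribution. Every marginal of $\nu_k$ lies between $1-\xi$ and $1+\xi$ times the corresponding marginal of $p_0$.

Fix $k\ge1$ and write $e=e_k=\{s,s'\}$. By the hypothesis on $g_k$, the distributions $\nu_k$ and $\nu_{k-1}$ have the same marginals on $S-s$ and on $S-s'$. Hence $\nu_k^e=\nu_{k-1}^e$. Since $p_0^e=p_0$, for $j=k-1,k$ we have
\[
1-5\xi\le\left(\frac{1-\xi}{1+\xi}\right)^2\le\frac{\nu_j}{\nu_j^e}\le\left(\frac{1+\xi}{1-\xi}\right)^2\le1+5\xi .
\]
Apply Lemma~\ref{step} with $\theta=5\xi=1/(12M)$, using the upper bound for $\nu_k$ and the lower bound for $\nu_{k-1}$. For every $r>0$,
\[
\|\psi\|_{r,\nu_k}\le\|\psi\|_{\alpha r,\nu_k^e}=\|\psi\|_{\alpha r,\nu_{k-1}^e}\le\|\psi\|_{\alpha r/\beta,\,\nu_{k-1}} .
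\]
Iterating from $k=M$ down to $k=1$ gives $\|\psi\|_{1,\nu}\le\|\psi\|_{c,p_0}$ with $c=(\alpha/\beta)^M$.

The function $h(x)=\log\frac{1+x}{1-x}$ is convex on $[0,1)$ and $h(0)=0$. Therefore $\log c=M\,h(\frac1{3M})\le h(\frac13)=\log2$, and the theorem follows.
\end{proof}

We close with a word on the ingredients. The two halves of Lemma~\ref{hyper} are instances of hypercontractivity \cite{Bonami,AG} and reverse hypercontractivity \cite{Borell,MOS}, and their extension from one pair to $N$ pairs is standard. The perturbations $p_0g_k$ are linear combinations of the quadratic moves that appear in the algebraic theory of graphical models \cite{GMS}. To our knowledge, alternating the two inequalities along such moves, and the resulting Theorem~\ref{comparison}, are new.

\section{Chordality and Treewidth}\label{brambles}

In this section, we build an approximate MRF from a bramble. A slowly varying binary Markov chain is laid along each member of the bramble, and the product of the first bits of the chains is given a very small bias. For every separation, one side together with the separator sees all the chains, so the bias hardly disturbs the Markov property. On the other hand, Theorem~\ref{comparison} will show that an exact MRF cannot imitate the bias unless some clique sees all the chains.

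\begin{lemma}\label{chain}
Let $Y_1\to\cdots\to Y_L$, $L\ge2$, be a Markov chain on $\{\pm1\}$ in which $Y_1$ is uniform and the sign changes with probability $\delta\in(0,\frac12)$ at each step. Then $Y_1=\gamma_1+\dots+\gamma_L$, where the $\gamma_j$ are functions of the chain satisfying
\[
|\gamma_j|\le1/\delta,\qquad\E[\gamma_j\,|\,Y_k,\,k\ne j]=0 .
\]
\end{lemma}

\begin{proof}
Let $\rho=1-2\delta$. Given all the other variables, the conditional means of $Y_1$, of $Y_L$, and of $Y_j$ for $1<j<L$ are respectively $\rho Y_2$, $\rho Y_{L-1}$, and $\rho(Y_{j-1}+Y_{j+1})/(1+\rho^2)$. So the functions
\begin{gather*}
\gamma_1=\frac{Y_1-\rho Y_2}{1-\rho^2},\qquad
\gamma_L=\rho^{L-1}\,\frac{Y_L-\rho Y_{L-1}}{1-\rho^2},\\
\gamma_j=\rho^{j-1}\,\frac{(1+\rho^2)Y_j-\rho Y_{j-1}-\rho Y_{j+1}}{1-\rho^2}\qquad(1<j<L)
\end{gather*}
have conditional mean zero. In their sum, $Y_1$ has coefficient one and the other variables cancel. Each is bounded by $(1+\rho)^2/(1-\rho^2)=(1-\delta)/\delta$.
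\end{proof}

Let $\calB=\{B_1,\dots,B_m\}$ be a bramble of $G$. For each $i$, choose a sequence $v_{i,1},\dots,v_{i,\ell_i}$ of vertices of $B_i$, with $\ell_i\ge2$, that visits all of $B_i$ and in which consecutive terms are equal or adjacent. Let $\ell\ge\max_i\ell_i$. Fix $\delta\in(0,\frac12)$ and put
\begin{equation}\label{t}
t=\frac{\delta^m}{60\,\ell^{2m}},\qquad\lambda=\frac{2t}{1+t^2}.
\end{equation}
Take $m$ independent chains $(Y_{i,1},\dots,Y_{i,\ell_i})$ as in Lemma~\ref{chain}, and place the bit $Y_{i,j}$ at the vertex $v_{i,j}$. At each vertex outside $\bigcup_iB_i$, place one more independent uniform bit. Let $S$ index all the bits, let $p_0$ be their joint distribution, and let $X_v$ be the tuple of bits placed at $v$. Then $p_0$ is a strictly positive product of functions of the vertices and edges of $G$. Define
\begin{equation}\label{p}
f=\prod_{i=1}^mY_{i,1},\qquad p=p_0\,(1+\lambda f)=p_0\,\frac{(1+tf)^2}{1+t^2}.
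\end{equation}
Since $f=\pm1$ and $\E_{p_0}f=0$, this is a strictly positive distribution. We regard $p^N$ as a distribution of $n$ variables, the variable at $v$ consisting of the $N$ copies of $X_v$.

\begin{thm}\label{rate}
For the distribution $p$ in (\ref{p}) and every $N\ge1$:
\begin{enumerate}
\item[a)] $\Delta_G(p^N)=N\Delta_G(p)\le17\,m\ell\delta\,t^2N$.
\item[b)] Let $G'$ be a graph on $V$ in which no clique covers $\calB$. If $q$ has the pairwise Markov property for $G'$, then
\[
F(p^N,q)\le(1+t^2)^{-N/2}\le e^{-t^2N/4}.
\]
\end{enumerate}
In b), $q$ may have zero masses, may make the $N$ copies dependent, and may use larger alphabets.
\end{thm}

\begin{proof}
We first prove a). Let $(V_1,U,V_2)$ be a separation of $G$. A bramble cannot have one member inside $V_1$ and another inside $V_2$. By symmetry, assume that every $B_i$ meets $V_1\cup U$, and choose $j_i$ with $v_{i,j_i}\in V_1\cup U$. Let $f'=\prod_iY_{i,j_i}$ and $p'=p_0\,(1+\lambda f')$. The distribution $p'$ is a function of $x_{V_1\cup U}$ times a function of $x_{U\cup V_2}$, so under $p'$ the two sides are independent given $X_U$. Conditional mutual information is the least divergence from a distribution with this property. Hence, under $p$,
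\[
I(X_{V_1};X_{V_2}|X_U)\le D(p\|p')\le\sum\frac{(p-p')^2}{p'}\le\frac{4\lambda^2}{1-\lambda}\,p_0(f\ne f').
\]
If $f\ne f'$, then some chain changes sign, so $p_0(f\ne f')\le m\ell\delta$. Since $\lambda\le2t\le\frac1{30}$, the right side is at most $17m\ell\delta t^2$. Conditional mutual information is additive over independent copies, and a) follows.

We now prove b). By Lemma~\ref{chain}, write $Y_{i,1}=\sum_j\gamma_{i,j}$ for each $i$. Expanding the product gives
\[
tf=\sum_\tau g_\tau,\qquad g_\tau=t\prod_{i=1}^m\gamma_{i,j_i},
\]
where $\tau=(j_1,\dots,j_m)$ takes $M=\prod_i\ell_i\le\ell^m$ values. By (\ref{t}), $|g_\tau|\le t\delta^{-m}\le1/(60M^2)$.

Fix $\tau$. The vertices $v_{1,j_1},\dots,v_{m,j_m}$ cover $\calB$, so they do not form a clique of $G'$. Thus there are $i\ne i'$ such that $u=v_{i,j_i}$ and $v=v_{i',j_{i'}}$ are distinct and nonadjacent in $G'$. Let $e_\tau=\{s,s'\}$, where $s=(i,j_i)$ and $s'=(i',j_{i'})$. Then:
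\begin{enumerate}
\item[i)] $p_0$ and $p_0^N$ split at $e_\tau$, because $s$ and $s'$ lie in different chains and the chains are independent.
\item[ii)] $\E_{p_0}[g_\tau|Y_{S-s}]=0$, because the only factor of $g_\tau$ involving chain $i$ is $\gamma_{i,j_i}$. The same holds for $s'$.
\item[iii)] The restriction of $q$ to the alphabets of $p^N$ splits at $e_\tau$. Indeed, by the pairwise Markov property, $q$ is a product of two nonnegative functions, one not depending on the variable at $v$ and the other not depending on the variable at $u$.
\end{enumerate}
By i) and iii), the function $\psi=\sqrt{q/p_0^N}$ splits at every $e_\tau$. Also $\|\psi\|_{2,p_0}\le1$. Let $\nu=p_0\,(1+tf)$. From (\ref{p}), we have $\sqrt{p\,p_0}=\nu/\sqrt{1+t^2}$. Theorem~\ref{comparison} now gives
\[
F(p^N,q)=\sum\sqrt{p^Np_0^N}\;\psi=(1+t^2)^{-N/2}\|\psi\|_{1,\nu}\le(1+t^2)^{-N/2}.
\]
Finally, $\log(1+t^2)\ge t^2/2$.
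\end{proof}

\noindent{\bf Remark} \ When $G'$ contains $G$, the first bound in b) is attained by $q=p_0^N$. So for every block length, no MRF represented by $G'$ has a larger overlap with $p^N$ than the one obtained by dropping the bias.

\medskip
The deficiency in a) is smaller than the exponent in b) by a factor of order $\delta$, which is at our disposal.

\begin{cor}\label{obstruction}
Let $\calB$ be a bramble of $G$ and let $0<\epsilon<1$. There is a strictly positive distribution $P$ with $\Delta_G(P)\le\epsilon$ such that $d(P,q)\ge1-\epsilon$ whenever $q$ has the pairwise Markov property for some graph on $V$ in which no clique covers $\calB$. Consequently, if $G'$ is a graph on $V$ and $G\rob G'$, then every bramble of $G$ is covered by a clique of $G'$.
\end{cor}

\begin{proof}
Take $P=p^N$ with $N=\lceil4t^{-2}\log(1/\epsilon)\rceil$. By Theorem~\ref{rate} and (\ref{dF}), $d(P,q)\ge1-\epsilon$ and
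\[
\Delta_G(P)\le17m\ell\delta\,\bigl(4\log(1/\epsilon)+1\bigr).
\]
Since $m$ and $\ell$ do not depend on $\delta$, this is at most $\epsilon$ for small $\delta$.
\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{main}
Let $G$ be any graph.
\begin{enumerate}
\item[a)] $G\rob G$ if and only if $G$ is chordal. If $G$ is not chordal, then for every $\epsilon>0$ there is a strictly positive $P$ with $\Delta_G(P)\le\epsilon$ whose distance from every MRF represented by $G$ is at least $1-\epsilon$.
\item[b)] The least clique number of a graph $G'$ on $V$ with $G\rob G'$ is $\tw(G)+1$. For every $\epsilon>0$, there is a strictly positive $P$ with $\Delta_G(P)\le\epsilon$ whose distance is at least $1-\epsilon$ from every MRF represented by any graph on $V$ of clique number at most $\tw(G)$.
\end{enumerate}
Both lower bounds remain true if the competing distributions need only have the pairwise Markov property.
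\end{thm}

\begin{proof}
The positive statements follow from Theorem~\ref{chordal}, with $H=G$ in a), and with a chordal $H\supset G$ of clique number $\tw(G)+1$ in b).

If $G$ is not chordal, let $v_1,\dots,v_k$ be an induced cycle with $k\ge4$. The sets $\{v_1\}$, $\{v_2\}$ and $\{v_3,\dots,v_k\}$ form a bramble. Any cover contains three vertices of the cycle, and so is not a clique of $G$. Corollary~\ref{obstruction} gives the lower bound in a). For b), apply Corollary~\ref{obstruction} to the bramble of Theorem~\ref{duality}.
\end{proof}

\begin{eg}
For $k\ge2$, the $k\times k$ grid has clique number $2$ and treewidth $k$. A strictly positive distribution with deficiency zero is a product of functions of edges. A strictly positive distribution with arbitrarily small deficiency can be nearly singular to every MRF whose cliques have at most $k$ vertices, wherever the edges are placed.
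\end{eg}

\noindent{\bf Remark} \ Small subfields of these counterexamples show nothing unusual. If $W$ misses $B_i$, then changing all the signs in chain $i$ preserves $p_0$ and $X_W$ and reverses $f$. Hence $p_W=(p_0)_W$. In Theorem~\ref{main}~b), therefore, every subfield of at most $\tw(G)$ variables has the same distribution as in the strictly positive MRF $p_0^N$.

\section{Subfield of an Approximate Markov Random Field}\label{subfields}

Let $\emptyset\ne V'\subset V$. Following \cite{YACCM}, let $G^*(V')$ be the graph on $V'$ in which two vertices are adjacent when $G$ has a path between them with no interior vertex in $V'$. It is shown there that $G^*(V')$ is the smallest graph representing $X_i,i\in V'$ for all MRFs on $G$. The next proposition, proved in Appendix~\ref{appB}, shows that this graph also governs the approximate problem.

\begin{prop}\label{reduce}
For a graph $G'$ on $V'$, we have $G\rob G'$ if and only if $G^*(V')\rob G'$.
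\end{prop}

Call a graph $G'$ on $V'$ with $G\rob G'$ a \emph{robust representation} of the subfield. It is the \emph{smallest} one if it is a subgraph of all the others.

\begin{thm}\label{subfield}
The least clique number of a robust representation of the subfield on $V'$ is $\tw(G^*(V'))+1$. Moreover, the following are equivalent:
\begin{enumerate}
\item[i)] a smallest robust representation exists;
\item[ii)] $G\rob G^*(V')$;
\item[iii)] $G^*(V')$ is chordal.
\end{enumerate}
When they hold, the smallest robust representation is $G^*(V')$.
\end{thm}

\begin{proof}
The first assertion and the equivalence of ii) and iii) follow from Proposition~\ref{reduce} and Theorem~\ref{main}.

For an edge $\{u,v\}$ of $G^*(V')$, the sets $\{u\}$ and $\{v\}$ form a bramble. By Corollary~\ref{obstruction}, every robust representation therefore contains $G^*(V')$. Thus ii) implies i) and the last assertion.

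Conversely, let $G_0$ be a smallest robust representation, and let $u,v$ be distinct and nonadjacent in $G^*(V')$. The complete graph on $V'$ with the edge $\{u,v\}$ removed is chordal and contains $G^*(V')$. By Theorem~\ref{chordal}, it is a robust representation, so $\{u,v\}$ is not an edge of $G_0$. Hence $G_0$ is a subgraph of $G^*(V')$. Every MRF represented by $G_0$ is then represented by $G^*(V')$, which gives ii).
\end{proof}

\begin{eg}
If $G$ is a cycle and $|V'|\ge3$, then $G^*(V')$ is a cycle on $V'$. So a subfield of an approximate Markov ring has a smallest robust representation if and only if it has at most three variables.
\end{eg}

\section{Fields of Finite Range}\label{ranges}

In spatial models, it is natural to relax the Markov property by increasing its range. Let $G$ be connected, and let $G^r$ join all distinct vertices at distance at most $r$ in $G$. The \emph{tree-length} ${\rm tl}(G)$ is the least $r$ such that some chordal graph contains $G$ and is contained in $G^r$ \cite{DG}.

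\begin{thm}\label{range}
If ${\rm tl}(G)\le r$, then $G\rob G^r$. Conversely, if $G\rob G^r$, then ${\rm tl}(G)\le3r+1$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{chordal}. For the converse, we use the breadth-first layering that is standard for tree-length \cite{DG}. Fix a root, and let the depth of a vertex be its distance from the root. Two vertices of depth $i$ belong to the same \emph{cluster} if they are joined by a path whose vertices all have depth at least $i$.

Let $x$ and $y$ lie in one cluster. Let $B_1$ be such a path, and let $B_2$ and $B_3$ be shortest paths to the root from $x$ and $y$. These three sets intersect pairwise, so they form a bramble. By Corollary~\ref{obstruction}, there are $b_j\in B_j$, $j=1,2,3$, at pairwise distance at most $r$. As $b_1$ has depth at least $i$, the vertices $b_2$ and $b_3$ have depth at least $i-r$. They are therefore within distance $r$ of $x$ and $y$ respectively. Hence $x$ and $y$ are within distance $3r$.

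For a cluster $C$ of depth $i\ge1$, all its neighbors of depth $i-1$ lie in a single cluster $C^-$. Let $H$ be the graph on $V$ obtained by making every set $C\cup C^-$ a clique. It contains $G$. Every vertex of $C$ has a neighbor in $C^-$, so $H$ is contained in $G^{3r+1}$. If the vertices are ordered by depth, the earlier neighbors in $H$ of a vertex of $C$ lie in the clique $C\cup C^-$. Thus $H$ is chordal.
\end{proof}

So far, the graph has been fixed and the alphabets have been large. The two roles can be exchanged by placing the $N$ copies side by side. An MRF on a square grid has \emph{range $r$} if it is represented by the graph joining distinct sites whose coordinates both differ by at most $r$.

\begin{thm}\label{lattice}
Let $k\ge2$ be an integer, and let $\Lambda$ be the $L\times L$ nearest-neighbor grid with $L=7680\,k^{20}$. There is a strictly positive distribution $P$ of binary variables on $\Lambda$ such that
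\[
\Delta_\Lambda(P)\le\frac{102}{k}
\qquad\mbox{and}\qquad
d(P,q)\ge1-e^{-k^2/4}
\]
for every MRF $q$ of range $k-1$.
\end{thm}

\begin{proof}
Let $G$ be the grid on $\{0,\dots,2k-1\}^2$. The three disjoint paths
\begin{gather*}
B_1=\{(0,y):1\le y\le k\},\qquad B_2=\{(x,0):0\le x\le k\},\\
B_3=\{(k,y):1\le y\le k\}\cup\{(x,k):1\le x\le k\}
\end{gather*}
form a bramble. Traverse each of them once in the construction of Section~\ref{brambles}, so that every vertex carries exactly one bit. Take $\ell=2k$ and $\delta=k^{-4}$. Then $t=1/(3840\,k^{18})$. The grid $\Lambda$ is tiled by $N=(k/t)^2$ translates of $G$. Let $P$ place an independent copy of $p$ on each tile.

A separation of $\Lambda$ restricts to a separation of each tile, and the conditional mutual information is the sum of those of the tiles. Since $t^2N=k^2$, Theorem~\ref{rate}~a) gives
\[
\Delta_\Lambda(P)\le N\Delta_G(p)\le17\cdot3\cdot2k\cdot k^{-4}\cdot k^2=102/k .
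\]

Let $G'$ be the graph on the vertices of $G$ in which two distinct vertices are nonadjacent exactly when they differ by $k$ in some coordinate. Every vertex of $B_3$ is nonadjacent to all of $B_1$ or to all of $B_2$, so no clique of $G'$ covers the bramble. Now group the variables on $\Lambda$ by their position within the tile. This turns $P$ into $p^N$. If $u$ and $v$ are nonadjacent in $G'$, then any translate of $u$ and any translate of $v$ differ by an odd multiple of $k$ in some coordinate. Hence an MRF of range $k-1$, grouped in the same way, has the pairwise Markov property for $G'$. The bound on the distance follows from Theorem~\ref{rate}~b) and (\ref{dF}).
\end{proof}

Note that $\Delta_\Lambda(P)$ is not normalized by the number of sites. It bounds the total conditional mutual information across every separation of the lattice.

\section{Conclusion}\label{conclusion}

An MRF is characterized by the vanishing of the $I$-Measure on the Type~II atoms. We have determined when this characterization is stable. For a chordal graph, a weighted sum of the values on these atoms is exactly the divergence from the nearest MRF. For every other graph, all these values can be arbitrarily small while the distribution is nearly singular to every MRF on the graph. Stability is restored by cliques of size one more than the treewidth, and by no smaller cliques. This is our first main result.

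Our second result carries the answer over to subfields: the graph $G^*(V')$ of \cite{YACCM} remains the smallest representation under small errors precisely when it is chordal. Our third result shows that the range needed for stability is governed by the tree-length, and that on the square lattice the instability already appears for binary variables.

One question remains open. For two graphs on the same vertices, $G\rob G'$ holds if a chordal graph lies between them, and only if every bramble of $G$ is covered by a clique of $G'$. These conditions settle the problems above, but we have not characterized the relation for an arbitrary pair of graphs.

\appendix

\section{Proof of Lemma~\ref{hyper}}\label{appA}

First let $N=1$. The claim is trivial if $\E a=0$ or $\E b=0$, so assume $\E a=\E b=1$. Let $d_a=\E|a-1|$ and $d_b=\E|b-1|$, both at most $2$. Write the joint distribution as $1+\kappa$ times the product of its marginals. Then $|\kappa|\le\theta$, and $\kappa$ has mean zero in each variable when the other is fixed. Hence $\E[ab]-1$ is the mean of $\kappa\,(a-1)(b-1)$ under the product distribution, and
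\[
|\E[ab]-1|\le\theta d_ad_b\le\tfrac12 .
\]
Since $|\log(1+x)|\le2|x|$ for $|x|\le\frac12$, we get
\begin{equation}\label{A1}
\bigl|\log\E[ab]\bigr|\le2\theta d_ad_b\le\theta(d_a^2+d_b^2).
\end{equation}

For $r\ne1$, let $D_r=\frac1{r-1}\log\E a^r$. This is a R\'enyi divergence, and it is nondecreasing in $r$ \cite{EH}. By the Cauchy--Schwarz inequality,
\[
d_a^2\le\E(\sqrt a-1)^2\;\E(\sqrt a+1)^2=4\bigl(1-(\E\sqrt a)^2\bigr),
\]
so $D_{1/2}=-\log(\E\sqrt a)^2\ge d_a^2/4$. We have $\log\|a\|_r=(1-1/r)D_r$, and $\alpha,\beta\ge\frac12$. Therefore
\[
\log\|a\|_\alpha=4\theta D_\alpha\ge\theta d_a^2,\qquad
\log\|a\|_\beta=-4\theta D_\beta\le-\theta d_a^2 .
\]
The same bounds hold for $b$. Together with (\ref{A1}), they prove the case $N=1$.

For $N>1$, condition on the first pair and apply the induction hypothesis to the others. Then apply the case $N=1$ to the functions $y\mapsto\|a(y,\cdot)\|_\alpha$ and $y'\mapsto\|b(y',\cdot)\|_\alpha$:
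\[
\E[ab]\le\E\bigl[\,\|a(Y_1,\cdot)\|_\alpha\,\|b(Y_1',\cdot)\|_\alpha\bigr]\le\|a\|_\alpha\|b\|_\alpha .
\]
The lower bound is obtained in the same way, with $\beta$ in place of $\alpha$ and both inequalities reversed. \qed

\section{Proof of Proposition~\ref{reduce}}\label{appB}

Write $G^*=G^*(V')$. For a component $C$ of $G\backslash V'$, let $\phi(C)\subset V'$ be its set of neighbors. By definition, two distinct vertices of $V'$ are adjacent in $G^*$ exactly when they are adjacent in $G$ or lie in a common $\phi(C)$. It suffices to prove two facts:
\begin{enumerate}
\item[a)] $\Delta_{G^*}(p_{V'})\le\Delta_G(p)$ for every distribution $p$ of $X_i,i\in V$;
\item[b)] every distribution $p'$ of $X_i,i\in V'$ is the marginal of some $p$ with $\Delta_G(p)\le\Delta_{G^*}(p')$.
\end{enumerate}

For a), let $(V_1,U,V_2)$ be a separation of $G^*$. No $\phi(C)$ meets both $V_1$ and $V_2$. Add $C$ to $V_1$ if $\phi(C)$ meets $V_1$, and to $V_2$ otherwise. The result is a separation of $G$ with the same $U$, and its conditional mutual information is no smaller.

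For b), set $X_h=X_{\phi(C)}$ for each component $C$ and each $h\in C$. Let $(V_1,U,V_2)$ be a separation of $G$, and put
\[
U'=(U\cap V')\cup\bigcup_{C:\,C\cap U\ne\emptyset}\phi(C),\qquad V_j'=(V_j\cap V')-U'\quad(j=1,2).
\]
The variables $X_U$ and $X_{U'}$ determine each other. If $C$ meets $U$, then $\phi(C)\subset U'$. If $C$ misses $U$, then it lies in a single $V_j$, and $\phi(C)\subset V_j'\cup U'$. It follows that $(V_1',U',V_2')$ is a separation of $G^*$, and that $X_{V_j}$ is a function of $X_{V_j'\cup U'}$ for $j=1,2$. Hence
\[
I(X_{V_1};X_{V_2}|X_U)\le I(X_{V_1'};X_{V_2'}|X_{U'})\le\Delta_{G^*}(p'),
\]
which proves b). \qed

\end{document}
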